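\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}

\title{The power of $1+\beta$ choices in distributed voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pull voting every vertex copies a random neighbour. In two-sample voting it polls two neighbours and follows them if they agree. The first rule is slow and may elect the minority. The second is fast on very good expanders, but takes exponential time on some graphs with a constant spectral gap.

We show that a mixture of the two rules works on every regular expander. In each round a vertex makes a two-sample step with probability $\beta$, and a lazy pull step otherwise. For every $\gamma>0$ there is a constant $\beta>0$ such that, on every regular graph with spectral gap at least $\gamma$ and from every initial configuration, voting completes in $O(\log n)$ rounds with high probability. No initial imbalance is needed, and the degree is arbitrary. If $\beta$ is small enough, any fixed relative lead wins however the opinions are placed, and a relative lead of $n^{-1/2+\epsilon}$ wins if they are placed at random.

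All bounds are polynomial in the gap and hold for every symmetric sampling matrix. Thus on every connected graph a suitable $\beta$ gives consensus in $\gamma^{-O(1)}\log n$ rounds. The parameter has to depend on the gap: for $\beta\ge 28\gamma$ the time can be exponential.
\end{abstract}

\section{Introduction}

In distributed voting the vertices of a network try to agree on one of their initial opinions by repeatedly polling their neighbours. A vertex stores nothing but its current opinion. One asks two things of such a protocol: it should finish quickly, and a clear initial majority should win.

The basic protocol is \emph{pull voting}, in which every vertex copies a random neighbour in every round. On a regular graph an opinion wins with probability equal to its initial share \cite{HP}, and on regular expanders the completion time is of order $n$ (see \cite{CEOR,CER}).

Cooper, Els\"asser and Radzik \cite{CER} studied \emph{two-sample voting}, in which a vertex polls two random neighbours and adopts their opinion if they agree. Let $\lambda$ be the second largest absolute eigenvalue of the random walk, and let $\nu_0=\big||A|-|B|\big|/n$ be the initial imbalance between the opinions $A$ and $B$. They proved that on a regular graph the majority wins in $O(\log n)$ rounds if $\nu_0\ge K\lambda$, for a large constant $K$. The imbalance was later lowered to order $\lambda^2$, and the result was extended to irregular graphs and to more opinions \cite{CERRS,CRRS,SS20}. For arbitrary initial configurations, logarithmic time was proved on the complete graph by Doerr et al.\ \cite{DGMSS}, and for $\lambda=O(n^{-1/4})$ by Shimizu and Shiraga \cite{SS20}.

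These results need much more than a spectral gap, and for two-sample voting this cannot be avoided. Two communities can hold opposite opinions for a very long time \cite{CNS}. In a stochastic block model whose ratio of edge densities is a constant below $\sqrt5-2$, the gap is constant and the time is exponential \cite{SS19}. One can get around this by sampling the endpoints of longer random walks \cite{CERRS,CRRS}, but this amounts to voting on a power of the graph. It is natural to ask whether some rule which only polls neighbours is fast and correct on \emph{every} expander.

We show that there is such a rule, and that it uses fewer samples than two-sample voting. In \emph{$(1+\beta)$-sample voting} each vertex makes a two-sample step with probability $\beta$, and a lazy pull step otherwise. The name is borrowed from the $(1+\beta)$-choice allocation process of Peres, Talwar and Wieder \cite{PTW}. On regular graphs with a fixed spectral gap there are three regimes.

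\begin{itemize}
\item $\beta=0$. Local differences are smoothed out, but the imbalance is not amplified. The time is of order $n$.
\item $\beta=1$. Local majorities are amplified as well as the global one, and they can become entrenched. The time can be exponential.
\item $\beta>0$ a small constant. Pull steps dissolve local majorities faster than two-sample steps reinforce them, so only the global majority is amplified. We prove that the time is $\Theta(\log n)$ in the worst case.
\end{itemize}

The third regime is a \emph{voter model perturbation} in the sense of Cox, Durrett and Perkins \cite{CDP}. From that theory we take the idea of computing the drift by running coalescing random walks backwards from a rare nonlinear step. It has been applied on tori \cite{CD} and on locally tree-like random graphs \cite{HD}. The closest result is due to Agarwal, Simper and Durrett \cite{ASD}. They show that in the $q$-voter model on the three-dimensional torus, with $q-1$ tending to zero as a suitable power of $n$, a macroscopic majority takes over quickly.

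These arguments approximate the density of an opinion by a differential equation, on a specific graph and with a perturbation that vanishes as $n$ grows. For constant $\beta$ the error in such an approximation is a constant, so it says nothing about a tie or about the last few dissenters. Our proof has two new ingredients. The first is an estimate, with small \emph{relative} error, for the difference between two ordered copies of the process. It remains valid when they differ at a single vertex. The second is a lower bound, polynomial in the gap and valid on every graph, for the probability that three neighbouring random walks avoid each other.

\section{Our results for $(1+\beta)$-sample voting}

A \emph{sampling matrix} is a symmetric, irreducible, stochastic matrix $P$ on a set $V$ of $n$ vertices. Its \emph{gap} is $\gamma=\min\{1,1-\lambda_2\}$, where $\lambda_2$ is its second largest eigenvalue. The main example is the random walk on a connected regular graph. On an arbitrary connected graph one can use the Metropolis matrix, with $P(u,v)=1/\max\{\deg u,\deg v\}$ on edges and the remaining mass on the diagonal.

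A \emph{sample} of $v$ is a vertex drawn from $P(v,\cdot)$. In every round each vertex independently does the following.
\begin{itemize}
\item With probability $\beta$ it takes two independent samples. It adopts their opinion if they agree, and keeps its own otherwise.
\item With probability $1-\beta$ it makes a lazy pull step. It keeps its opinion with probability $1/3$, and copies one sample with probability $2/3$.
\end{itemize}
Voting is \emph{complete} when only one opinion is left. Logarithms are natural.

\begin{theorem}\label{main}
There are absolute constants $c,K>0$ with the following property. Let $P$ be a sampling matrix with gap $\gamma$, and let $n^{-1/100}\le\beta\le c\gamma^{27}$.
\begin{enumerate}
\item[(a)] From every initial configuration, with probability at least $1-n^{-1/30}$, voting completes in $O\big(\beta^{-1}\gamma^{-25}\log n\big)$ rounds.
\item[(b)] If $\nu_0\ge K\gamma^{-26}\beta\log(1/\beta)$, then with the same probability the initial majority wins within this time, however the opinions are placed.
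\end{enumerate}
If all entries of $P$ are at most $c\gamma/\log(2/\gamma)$, then (a) and (b) hold for $n^{-1/100}\le\beta\le c\gamma/\log(2/\gamma)$, with time $O(\beta^{-1}\log n)$ and imbalance $\nu_0\ge K\gamma^{-1}\beta\log(1/\beta)$.
\end{theorem}

Fixing the gap gives the result announced in the introduction.

\begin{corollary}[Expanders]\label{expanders}
For all $\gamma_0,\epsilon>0$ there is $\beta>0$ such that, on every regular graph with gap at least $\gamma_0$, with high probability voting completes in $O(\log n)$ rounds from any configuration, and the majority wins if $\nu_0\ge\epsilon$.
\end{corollary}

By Friedman's theorem \cite{Fri}, a random $d$-regular graph of any fixed degree $d\ge3$ has gap at least $1/20$ with high probability. So one value of $\beta$ serves all these degrees. If the gap is constant but unknown, the choice $\beta=1/\log n$ gives time $O(\log^2n)$.

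\begin{corollary}[All graphs]\label{all}
For every sampling matrix there is a $\beta\ge0$, depending only on $n$ and $\gamma$, such that from every configuration voting completes in $\gamma^{-O(1)}\log n$ rounds with probability at least $1-n^{-1/30}$.
\end{corollary}

For randomly placed opinions a much smaller lead suffices.

\begin{theorem}\label{random}
Fix $\gamma_0>0$ and $0<\epsilon<1/2$, and then fix a sufficiently small $\beta>0$. Let $P$ have gap at least $\gamma_0$. Suppose that the vertices independently hold opinion $A$ with probability $(1+\nu)/2$, where $\nu\ge n^{-1/2+\epsilon}$. Then with high probability $A$ wins in $O(\log n)$ rounds.
\end{theorem}

The exponent $1/2$ is best possible, since for $\nu=o(n^{-1/2})$ the initial distribution is within total variation distance $o(1)$ of the unbiased one.

The results extend to any number of opinions from an ordered set. As in \cite{DGMSS}, let a two-sample step adopt the median of the vertex's own value and the two sampled values.

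\begin{corollary}[Many opinions]\label{median}
Under the hypotheses of Theorem~\ref{main}, the median version completes from any assignment of values within the time bound of that theorem, with probability at least $1-1/n$.
\end{corollary}

Our last theorem shows that the time bound is tight on expanders, and that $\beta$ must depend on the gap.

\begin{theorem}\label{lower}
(a) Under the hypotheses of Theorem~\ref{main}, if $\nu_0\le1/2$, then with high probability voting takes $\Omega(\beta^{-1}\log n)$ rounds.

(b) Join two cliques of size $n/2$ by a $k$-regular bipartite graph, where $1\le k\le n/8$. The resulting regular graph has gap $\gamma=2k/(n/2-1+k)$. If $\beta\ge28\gamma$ and the cliques start with opposite opinions, then voting lasts at least $\lfloor e^{\beta^2n/800}\rfloor$ rounds with probability at least $1-2e^{-\beta^2n/800}$.
\end{theorem}

So for graphs of large degree, the upper limit on $\beta$ in Theorem~\ref{main} is optimal up to a factor $O(\log(2/\gamma))$. We have not optimised the exponents in the general case. Our adversary chooses the initial placement only. Unlike the adversary in \cite{CER}, it may not rearrange the opinions between rounds.

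\section{Background material and outline of proof}

We write the opinions as $\pm1$, and $x_t(v)$ for the opinion of $v$ after $t$ rounds. For $f:V\to\mathbb R$ let $\av f=\frac1n\sum_vf(v)$ and $\|f\|=\av{f^2}^{1/2}$. The signed imbalance is $M_t=\av{x_t}$.

\paragraph{The random choices.}
In every round each vertex $v$ draws two samples $u,w$ and lists $v,u,w$ in uniformly random order. This list is its \emph{triple}. Independently, $v$ is \emph{marked} with probability $\beta$. A marked vertex adopts the majority opinion of its triple, and an unmarked vertex copies the first entry. This is exactly the protocol above. Both rules are monotone, so two processes with $x^-_0\le x^+_0$ which use the same choices stay ordered. We call them an \emph{ordered pair}.

Each entry of the triple of $v$ has distribution $Q(v,\cdot)$, where $Q=(I+2P)/3$. Put $g=2\gamma/3$ and $\theta=1-g$. The nontrivial eigenvalues of $Q$ lie in $[-1/3,\theta]$, and $\theta\ge1/3$. Hence
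\begin{equation}\label{mix}
\|Qf-\av f\|\le\theta\|f-\av f\|,\qquad Q^j(y,z)\le \frac1n+\theta^j .
\end{equation}
We also use the standard inequality
\begin{equation}\label{cut}
\frac1n\sum_{v\in S,\,u\notin S}P(v,u)\ge\gamma\,\frac{|S|}n\Big(1-\frac{|S|}n\Big).
\end{equation}

\paragraph{Parameters.}
Take the triple of a uniformly random vertex, and start coalescing $Q$-walks from its three entries. The \emph{escape probability} $r(t)$ is the probability that they occupy three distinct vertices after $t$ steps. It is nonincreasing in $t$. Define
\[
T=\Big\lceil\frac2g\log\frac1\beta\Big\rceil,\qquad r=r(T),\qquad \eta=\frac{\beta T}r,\qquad
L=\Big\lfloor\frac{\log n}{100\beta}\Big\rfloor,\qquad \ell=\beta rL .
\]
An \emph{epoch} is a period of $L$ rounds. In Sections~\ref{sec:pair}--\ref{sec:III} we assume
\begin{equation}\label{A}
n^{-1/100}\le\beta\le1/2,\qquad \eta\le\eta_0,
\end{equation}
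where $\eta_0$ is a small absolute constant. The constants in $O(\cdot)$ and those named $C,C_0,K_0$ are absolute, and $\eta_0$ is chosen after them.

Since $T\ge1/g$, we have $\beta\le\beta/g\le\beta T=\eta r\le\eta_0$. In particular $n\ge\eta_0^{-100}$ may be taken as large as we please. We use the following consequences without further comment:
\[
\gamma,\,r,\,\eta\ge n^{-0.01},\qquad \theta^T\le\beta^2,\qquad e^{\beta L}\le n^{0.01},\qquad L\le n^{0.02},\qquad
r\le\frac{r\log n}{101}\le\ell\le\frac{\log n}{100}.
\]

\paragraph{Outline.}
Section~\ref{sec:escape} bounds $r$ from below, which shows that the hypotheses of Theorem~\ref{main} imply \eqref{A}. Section~\ref{sec:pair} shows that the two imbalances in an ordered pair move apart, or together, at almost the rate given by the recursion
\[
m\mapsto m+\tfrac12\beta r\,m(1-m^2).
\]
We then follow the process through three phases, each lasting $O(\log n/(\beta r))$ rounds. Here $B$ is the size of the minority.

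\medskip
\noindent\makebox[6em][l]{\bf Phase I:} from any configuration to $|M|\ge2/5$.\\
\makebox[6em][l]{\bf Phase II:} from $|M|\ge K_0\eta$ to $B\le\sqrt n$.\\
\makebox[6em][l]{\bf Phase III:} from $B\le\sqrt n$ to $B=0$.

\section{The escape probability}\label{sec:escape}

\subsection{The main lemma and its application}

\begin{lemma}\label{escape}
There are absolute constants $c_1,C_1>0$ such that, if $n\ge C_1\gamma^{-50}$ and $t\le\sqrt n$, then $r(t)\ge c_1\gamma^{25}$. If also all entries of $P$ are at most $c_1\gamma/\log(2/\gamma)$, then $r(t)\ge1/4$.
\end{lemma}

\begin{corollary}\label{check}
If $c$ is small enough, the hypotheses of Theorem~\ref{main} imply \eqref{A}. In the general case $r\ge c_1\gamma^{25}$ and $\eta=O(\gamma^{-26}\beta\log(1/\beta))$. In the case of small entries $r\ge1/4$ and $\eta=O(\gamma^{-1}\beta\log(1/\beta))$.
\end{corollary}

\begin{proof}
In both cases $n\ge\beta^{-100}\ge(2c\gamma)^{-100}$, and $T=O(\gamma^{-1}\log(1/\beta))\le\sqrt n$. So Lemma~\ref{escape} gives the bounds on $r$ and $\eta$. As $\beta\log(1/\beta)$ increases on $(0,1/e)$, both bounds on $\eta$ are $O(c\log(1/c))$.
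\end{proof}

\subsection{Proof of Lemma~\ref{escape}}

Let $k=\lceil C_2\gamma^{-1}\log(2/\gamma)\rceil$, where $C_2\ge1$ is a large constant. By \eqref{mix}, two independent $Q$-walks are at the same vertex at time $j$ with probability at most $1/n+\theta^{2j}$. Hence for $t\le\sqrt n$,
\begin{equation}\label{tail}
r(t)\ge r(k)-3\theta^{2k}/g-3/\sqrt n .
\end{equation}
Put
\[
\alpha_0=\frac{\gamma^2}{400k^2},\qquad \zeta=\frac{\alpha_0}{12k},\qquad \Delta=\frac1\zeta .
\]
We have $\theta^{2k}\le(\gamma/2)^{C_2}$ and $k\le2C_2\gamma^{-2}$. By choosing $C_2$ and then $C_1$ large, we can make $\theta^{2k}/g$ and $1/\sqrt n$ smaller than any fixed multiple of $\gamma^{10}k^{-14}$. In particular we may assume
\begin{equation}\label{small}
\frac{1+2k}n\le\frac14,\qquad 2\Delta(1+k)^2\Big(\frac1n+\theta^{2k}\Big)\le\frac\gamma8 .
\end{equation}
By \eqref{tail}, the first claim follows once we show $r(k)\ge c_2\gamma^{10}k^{-14}$, with $c_2>0$ independent of $C_1$ and $C_2$.

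Call an entry of $P$ \emph{light} if it is at most $\zeta$. Let $\alpha_v$ be the sum of the light entries in row $v$, and let $\alpha$ be the average of the $\alpha_v$.

\medskip
{\bf Case 1: $\alpha\ge\alpha_0$.}
Both samples of $v$ are drawn through light entries with probability $\alpha_v^2$. The light part of $P(v,\cdot)$ has all atoms at most $\zeta$, and multiplying by $Q$ preserves this. Run three independent walks from $v,u,w$. The probability that both samples are light and that a given two of the walks coincide at a given time is at most $\zeta\alpha_v$. Averaging over $v$,
\[
r(k)\ge\alpha^2-3(k+1)\zeta\alpha\ge\alpha^2/2\ge\alpha_0^2/2 ,
\]
which suffices. If all entries of $P$ are at most $1/(12k)$, the same computation with $\alpha=1$ gives $r(k)\ge1/2$. With \eqref{tail}, this proves the second claim of the lemma.

\medskip
{\bf Case 2: $\alpha<\alpha_0$.}
Call $xy$ a \emph{heavy edge} if $x\ne y$ and $P(x,y)>\zeta$. Each vertex lies on at most $\Delta$ heavy edges. Give every vertex its own label, and run pull voting with matrix $Q$. Tracing labels backwards gives coalescing walks. So $r(t)$ is the probability that the triple of a random vertex carries three different labels at time $t$.

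Call a vertex a \emph{centre} if it and two of its heavy neighbours carry three different labels. Let $F_t$ be the number of centres at time $t$. Then
\begin{equation}\label{centres}
\E F_t\le n\Delta^2r(k)\qquad(t\ge k).
\end{equation}
Let $\cE_t$ be the set of unordered pairs of distinct labels which are joined by a heavy edge at time $t$, and let $Z=|\cE_{2k}\setminus\cE_k|$. We show that mixing forces $Z$ to be large, and that new pairs are created mostly at centres.

Let $N_a(t)$ be the number of vertices with label $a$. Given time $t$, the variable $N_a(t+1)$ is a sum of independent indicators with mean $N=N_a(t)$. Its second and third moments are therefore at most $N^2+N$ and $N^3+3N^2+N$. By induction,
\begin{equation}\label{moments}
\E N_a(t)^2\le1+t,\qquad \E N_a(t)^3\le2(1+t)^2 .
\end{equation}

{\bf Lower bound on $\E Z$.}
Let $v$ be a uniform vertex and $u$ a sample of $v$. By \eqref{cut}, \eqref{moments} and \eqref{small}, their labels at time $2k$ differ with probability at least $\gamma(1-(1+2k)/n)\ge3\gamma/4$. The entry $P(v,u)$ is light with probability $\alpha\le\gamma/8$.

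Now trace $v$ and $u$ back to time $k$. They arrive at two given distinct vertices $y,z$ with probability at most
\[
\frac1n(Q^kPQ^k)(y,z)\le\frac1n\Big(\frac1n+\theta^{2k}\Big),
\]
independently of the labels at time $k$. A label $a$ belongs to at most $\Delta N_a(k)$ pairs in $\cE_k$. Since $N_aN_b\le(N_a^2+N_b^2)/2$, the number of ordered pairs $(y,z)$ whose labels form a pair in $\cE_k$ is at most $\Delta\sum_aN_a(k)^3$. By \eqref{moments} and \eqref{small}, the labels of $v,u$ at time $2k$ form a pair in $\cE_k$ with probability at most $\gamma/8$.

So with probability at least $\gamma/2$ they form a pair in $\cE_{2k}\setminus\cE_k$. Let $e_{ab}$ be the sum of $P(y,z)$ over all $y$ with label $a$ and $z$ with label $b$ at time $2k$. Then $\sum_{a,b}e_{ab}^2\le\sum_aN_a(2k)^2$. The Cauchy--Schwarz inequality gives $(\gamma n/2)^2\le2\,\E Z\cdot n(1+2k)$, and so
\begin{equation}\label{Zlow}
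\E Z\ge\frac{\gamma^2n}{24k}.
\end{equation}

{\bf Upper bound on $\E Z$.}
Let $k\le t<2k$. A pair $\{a,b\}\in\cE_{t+1}\setminus\cE_t$ appears on a heavy edge $xy$, where in round $t+1$ the vertex $x$ copied $a$ from some $x'$, and $y$ copied $b$ from some $y'$. There are two possibilities.

First, one of the endpoints, say $x$, copied another vertex through a light entry. The expected number of vertices which do so is at most $\alpha n$. The heavy edges at $x$ carry at most one pair of distinct labels, unless $x$ is a centre. So the expected number of such pairs is at most $\alpha n+\Delta\,\E F_{t+1}$.

Second, $x'$ is $x$ or a heavy neighbour of $x$, and likewise for $y'$. Let the labels of $x',x,y,y'$ at time $t$ be $a,p,q,b$. As $\{a,b\}\notin\cE_t$, we have $p\ne b$, $q\ne a$ and $(p,q)\ne(a,b)$. If $p\ne q$, it follows that $x$ or $y$ is a centre at time $t$. This accounts for at most $\Delta F_t$ edges.

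If $p=q$, then $a,p,b$ are distinct. Call a heavy edge $xy$ a \emph{bridge} at time $t$ if it has heavy neighbours $x',y'$ with this pattern of labels. Given a bridge, with probability at least $(2\zeta/3)(1/3)^2\ge\zeta/14$ the vertex $x$ copies $x'$ while $y$ and $y'$ keep their labels. This makes $y$ a centre at time $t+1$. Each vertex lies on at most $\Delta$ bridges, so the expected number of bridges is at most $14\Delta^2\,\E F_{t+1}$.

Adding these bounds, using \eqref{centres} and summing over $t$, we get
\[
\E Z\le kn\big(\alpha_0+16\Delta^4r(k)\big).
\]
Comparison with \eqref{Zlow} gives $16\Delta^4r(k)\ge\gamma^2/(30k^2)$. Since $\Delta=4800k^3/\gamma^2$, this is the required bound. \qed

\section{The difference between two ordered processes}\label{sec:pair}

\subsection{The main lemmas and their application to one epoch}

Consider an ordered pair with deterministic, distinct initial configurations. Let $D_t=(x_t^+-x_t^-)/2$ be the indicator of the set on which the two processes differ. Put
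\[
q_t=\E D_t,\qquad \delta_t=\av{q_t},\qquad z_t^\pm=\E x_t^\pm,\qquad m_t^\pm=\av{z_t^\pm},
\]
\[
\psi_t=1-(m_t^+)^2-m_t^+m_t^--(m_t^-)^2 .
\]
Note that $-2\le\psi_t\le1$. An unmarked vertex inherits $D$ from the first entry of its triple. A marked vertex can have $D=1$ only if one of the three entries does. Therefore, pointwise,
\begin{equation}\label{crude}
(1-\beta)Qq_t\le q_{t+1}\le(1+2\beta)Qq_t,\qquad\text{and so}\qquad e^{-2\beta}\le\delta_{t+1}/\delta_t\le e^{2\beta}.
\end{equation}
Let $t_0=\lceil T(2+\log(1/\delta_0))\rceil$. As $\delta_0\ge1/n$,
\begin{equation}\label{burn}
\beta t_0\le\eta r\big(3+\log(1/\delta_0)\big)\le202\,\eta\ell .
\end{equation}
In particular $t_0\le L/10$.

\begin{lemma}\label{drift}
For $t_0\le t<L$ we have $\ \delta_{t+1}/\delta_t=1+\beta r\big(\psi_t/2+O(\eta)\big)$.
\end{lemma}

\begin{lemma}\label{variance}
For $t\le L$ we have $\Var\av{D_t}\le n^{-0.8}\delta_t$. For a single process with a deterministic start, $\Var M_t\le4n^{-0.8}$.
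\end{lemma}

\begin{corollary}\label{epoch}
For $t\le L$,
\begin{equation}\label{growth}
\log\frac{\delta_t}{\delta_0}=\frac{\beta r}2\sum_{i<t}\psi_i+O(\eta\ell).
\end{equation}
If $\delta_0\ge n^{-0.62}$, then also
\begin{equation}\label{conc}
\Pr\big(|\av{D_t}-\delta_t|>n^{-0.04}\delta_t\big)\le n^{-0.08}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{crude} and \eqref{burn}, the rounds before $t_0$ contribute $O(\eta\ell)$ to both sides of \eqref{growth}. For the other rounds take logarithms in Lemma~\ref{drift}, noting that $\beta r\le\eta$. For \eqref{conc} use Chebyshev's inequality, Lemma~\ref{variance} and $\delta_t\ge e^{-2\beta L}\delta_0\ge n^{-0.64}$.
\end{proof}

\subsection{Two auxiliary lemmas}

The first lemma says that the expectations become nearly constant over the graph. For $q_t$ this holds relative to $\delta_t$, however small $\delta_t$ is.

\begin{lemma}\label{flat}
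We have $|m^\pm_{t+1}-m^\pm_t|\le\beta$ for all $t$. If $s\ge t_0-T$, then
\[
\|q_s-\delta_s\|=O(\beta T)\,\delta_s,\qquad \|z_s^\pm-m_s^\pm\|=O(\beta T).
\]
\end{lemma}

\begin{proof}
Let $R_t=\|q_t-\delta_t\|/\delta_t$. Then $R_0\le\delta_0^{-1/2}$. By \eqref{crude}, $\|q_{t+1}-Qq_t\|\le2\beta\|q_t\|\le2\beta(R_t+1)\delta_t$. With \eqref{mix} and $\beta\le g/6$, this gives
\[
R_{t+1}\le\frac{(\theta+2\beta)R_t+2\beta}{1-\beta}\le(1-g/2)R_t+3\beta .
\]
Hence $R_s\le\delta_0^{-1/2}e^{-gs/2}+6\beta/g$. The first term is at most $\beta$ when $s\ge T(1+\log(1/\delta_0))$.

The majority of three signs differs from their average by at most $2/3$. So $|z^\pm_{t+1}-Qz^\pm_t|\le\beta$ pointwise. This gives the bound on the increments of $m^\pm_t$, and by \eqref{mix} it gives $\|z^\pm_s-m^\pm_s\|\le\theta^s+\beta/g$.
\end{proof}

The second lemma bounds correlations, again with an error proportional to the difference between the two processes. Fix a time $s$. Let $Y_1=D_s$, and for $i=2,3$ let $Y_i(v)\in[-1,1]$ be a function of $(x_s^-(v),x_s^+(v))$. Define
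\[
\Gamma(y_1,y_2,y_3)=\Big|\E\prod_{i=1}^3Y_i(y_i)-\prod_{i=1}^3\E Y_i(y_i)\Big| .
\]

\begin{lemma}\label{decouple}
Let $\mu_1,\mu_2,\mu_3$ be probability distributions on $V$, with $(\mu_iQ^j)(v)\le\kappa_j$ for $i=2,3$ and all $v$ and $j$. Then
\[
\sum_{y_1,y_2,y_3}\mu_1(y_1)\mu_2(y_2)\mu_3(y_3)\,\Gamma(y_1,y_2,y_3)\le6\sum_{j=0}^{s-1}e^{12\beta j}\kappa_j\,\mu_1Q^jq_{s-j}.
\]
\end{lemma}

\begin{proof}
The \emph{ancestor sets} of $y$ at time $s$ are defined as follows. Let $S_0=\{y\}$. To obtain $S_{j+1}$, replace each $v\in S_j$ by all entries of its triple in round $s-j$ if it is marked in that round, and by the first entry otherwise. Given the choices in the last $j$ rounds, the opinion $x_s(y)$ is a function of $x_{s-j}$ on $S_j$. For $f\ge0$,
\begin{equation}\label{anc}
\E\sum_{v\in S_j}f(v)\le(1+2\beta)^jQ^jf(y),\qquad
\E\Big[|S_j|\sum_{v\in S_j}f(v)\Big]\le(1+8\beta)^jQ^jf(y).
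\end{equation}
Both follow by induction on $j$. For the second, condition on $S_j$ and expand the product over pairs $v,v'\in S_j$. A pair with $v\ne v'$ contributes at most $(1+2\beta)^2Qf(v')$. A pair with $v=v'$ contributes at most $(1-\beta+9\beta)Qf(v')$. Both are at most $(1+8\beta)Qf(v')$.

Take three copies of the ordered pair. In \emph{system $j$} the copies share their choices in rounds $1,\dots,s-j$ and make independent choices in the last $j$ rounds. Let $\Phi_j$ be the expectation of $\prod_iY_i(y_i)$ in system $j$, where $Y_i$ is read from copy $i$. Then $\Gamma=|\Phi_0-\Phi_s|$.

Systems $j$ and $j+1$ differ only in round $s-j$, and before that round all copies are in the same state. Condition on the last $j$ rounds, and let $S^i_j$ be the ancestor set of $y_i$ in copy $i$. If the three sets are pairwise disjoint, then the copies use the choices of different vertices in round $s-j$, and the two conditional expectations are equal. In any case, each of them has absolute value at most the conditional probability that $Y_1(y_1)=1$. This is at most $\sum_{v\in S_j^1}q_{s-j}(v)$. Thus
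\[
\Gamma\le2\sum_{j=0}^{s-1}\E\Big[\mathbf 1\{S_j^1,S_j^2,S_j^3\text{ are not pairwise disjoint}\}\sum_{v\in S_j^1}q_{s-j}(v)\Big].
\]
Now draw the $y_i$ independently from the $\mu_i$. The three sets are then independent. By \eqref{anc}, a given vertex belongs to $S^2_j$ with probability at most $e^{2\beta j}\kappa_j$, the same holds for $S_j^3$, and $\E|S_j^3|\le e^{2\beta j}$. So given $S^1_j$, some two of the sets meet with probability at most $3|S_j^1|e^{4\beta j}\kappa_j$. The second bound in \eqref{anc} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{variance}}

Apply Lemma~\ref{decouple} with $s=t$, $Y_2=D_t$, $Y_3=1$, uniform $\mu_i$ and $\kappa_j=1/n$. By \eqref{crude}, $\delta_{t-j}\le e^{2\beta j}\delta_t$. Hence
\[
\Var\av{D_t}\le6Le^{14\beta L}\delta_t/n\le n^{-0.8}\delta_t .
\]
For a single process, pair it with the constant configuration $+1$. Then $M_t=1-2\av{D_t}$. \qed

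\subsection{Proof of Lemma~\ref{drift}}

The majority of three signs minus their average is
\[
h(a,b,c)=\tfrac16(a+b+c)-\tfrac12abc .
\]
For $y=(y_1,y_2,y_3)\in V^3$ let
\[
H_t(y)=\tfrac12\Big[h\big(x_t^+(y_1),x_t^+(y_2),x_t^+(y_3)\big)-h\big(x_t^-(y_1),x_t^-(y_2),x_t^-(y_3)\big)\Big].
\]
Then $|H_t(y)|\le\sum_iD_t(y_i)$. Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the triple of a uniform vertex in round $t+1$. Each $\tau_i$ is uniform, and
\begin{equation}\label{step}
\delta_{t+1}=\delta_t+\beta\,\E H_t(\tau).
\end{equation}
Put $s=t-T$. By \eqref{crude}, $\delta_t=(1+O(\beta T))\delta_s$.

\medskip
{\bf Going back $T$ rounds.}
From each $\tau_i$, follow first entries of triples backwards from time $t$ to time $s$, ignoring marks. This gives three coalescing $Q$-walks. Let $y=(y_1,y_2,y_3)$ be their endpoints. Each $y_i$ is uniform, $y$ is independent of $x_s^\pm$, and the $y_i$ are distinct with probability $r$.

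Let $F$ be the event that one of the walks uses a marked update. Given $y$ and $x_s^\pm$, it has probability at most $3\beta T$. Outside $F$ we have $x^\pm_t(\tau_i)=x^\pm_s(y_i)$ for each $i$. Hence
\[
\E[\mathbf 1_FD_s(y_i)]\le3\beta T\delta_s,\qquad
\E[\mathbf 1_FD_t(\tau_i)]=\delta_t-\delta_s+\E[\mathbf 1_FD_s(y_i)]=O(\beta T)\delta_s .
\]
It follows that $\E H_t(\tau)=\E H_s(y)+O(\beta T)\delta_s$.

\medskip
{\bf Two walks have met.}
We have $h(a,a,c)=(a-c)/3$. So if $y_1=y_2$, the conditional expectation of $H_s(y)$ given $y$ is $(q_s(y_1)-q_s(y_3))/3$, and similarly for the other two pairs. Its absolute value is at most $\sum_i|q_s(y_i)-\delta_s|$. By Lemma~\ref{flat}, the triples $y$ with a repeated entry contribute $O(\beta T)\delta_s$ in total.

\medskip
{\bf The walks are distinct.}
Dropping the subscript $s$, we have the identity
\begin{align*}
H(y)=\tfrac16\sum_iD(y_i)-\tfrac12\big[&D(y_1)x^+(y_2)x^+(y_3)+x^-(y_1)D(y_2)x^+(y_3)\\
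&+x^-(y_1)x^-(y_2)D(y_3)\big].
\end{align*}
Given $\tau$, the walks end at three given distinct vertices with probability at most $\prod_iQ^T(\tau_i,y_i)$, because they are independent until they meet. Apply Lemma~\ref{decouple} to each of the three products, with $\mu_i=Q^T(\tau_i,\cdot)$, with $\kappa_j=1/n+\theta^{T+j}$, and with the indices permuted as needed. Then average over $\tau$. The error made by replacing the expectation of a product with the product of the expectations is at most
\[
6\sum_{j<s}e^{12\beta j}\Big(\frac1n+\theta^{T+j}\Big)\delta_{s-j}
\le6\delta_s\Big(\frac{Le^{14\beta L}}n+\theta^T\sum_{j\ge0}e^{-gj/2}\Big)=O(\beta)\,\delta_s .
\]
Here we used $14\beta\le g/2$ and $\theta^T/g\le\beta^2/g\le\beta$.

Next we replace the factors by their averages. For example,
\[
\big|q(y_1)z^+(y_2)z^+(y_3)-\delta(m^+)^2\big|\le|q(y_1)-\delta|+\delta|z^+(y_2)-m^+|+\delta|z^+(y_3)-m^+| .
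\]
Each $y_i$ is uniform, so by Lemma~\ref{flat} the right side has expectation $O(\beta T)\delta$. The other terms are treated in the same way. Altogether,
\[
\E H_t(\tau)=\frac r2\,\psi_s\delta_s+O(\beta T)\delta_s .
\]
Finally, $\psi_s=\psi_t+O(\beta T)$ by Lemma~\ref{flat}, and $\beta T=\eta r$. Substituting into \eqref{step} proves the lemma. \qed

\section{Phase I of analysis: $|M|<2/5$}

\subsection{The main lemma and its application to breaking a tie}

Two ordered processes which differ slightly cannot both stay close to a tie.

\begin{lemma}\label{separate}
There is an absolute constant $C_0$ with the following property. Let $\eta\le\sigma\le2/5$, and let an ordered pair have $\delta_0\ge n^{-0.62}$. Let $t\le20\log n/(\beta r)$ be an integer such that
\[
\log\delta_0+\tfrac12(1-5\sigma^2)\beta rt>C_0\eta\log n .
\]
Then the probability that $|M^-_i|\le\sigma$ and $|M^+_i|\le\sigma$ for all $i\le t$ is at most $n^{-0.06}$.
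\end{lemma}

To use this for a single process, we place it in a long chain of ordered processes which all have nearly the same distribution.

\begin{corollary}\label{phaseI}
From any configuration, with probability at least $1-2n^{-0.04}$, the process reaches $|M|\ge2/5$ within $O(\log n/(\beta r))$ rounds.
\end{corollary}

\begin{proof}
Suppose $|M_0|<2/5$. Let $f_v$ be the probability that a sample of $v$ disagrees with $v$. By \eqref{cut}, $\av f\ge2\gamma\cdot0.3\cdot0.7\ge2\gamma/5$. So the set $W=\{v:f_v\ge\gamma/5\}$ has at least $\gamma n/5$ elements. A vertex $v\in W$ changes its opinion in the first round with probability
\[
\tfrac23(1-\beta)f_v+\beta f_v^2\in[\gamma/10,\,3/4].
\]
Thus $p_v=\Pr(x_1(v)=+1)$ lies in $[\gamma/10,1-\gamma/10]$ for $v\in W$.

Let $J=\lceil n^{0.04}\rceil$, and let $U_v$ be independent and uniform on $[0,1]$. For $0\le i\le J$, define the state of copy $i$ at time $1$ by giving $v$ the opinion $+1$ exactly when
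\[
U_v\le p_v+i\,n^{-0.6}\,\mathbf 1\{v\in W\}.
\]
From then on all copies use the same choices. They are ordered, and copy $0$ is the true process.

The shifts are at most $2n^{-0.56}\le\gamma/10$. The relative entropy of Bernoulli$(p+\epsilon)$ with respect to Bernoulli$(p)$ is at most $\epsilon^2/(p(1-p))$. So the relative entropy of copy $i$ with respect to copy $0$ is at most $n\cdot4n^{-1.12}\cdot20/\gamma\le80n^{-0.11}$. By Pinsker's inequality, their total variation distance is at most $n^{-0.05}$.

Let $t=\lceil10\log n/(\beta r)\rceil$. Let $E_i$ be the event that copy $i$ has $|M|\le2/5$ at all times $1,\dots,t+1$. At time $1$, the number of vertices at which copies $i$ and $i+1$ differ is binomial with mean at least $n^{0.39}/5$. By Chebyshev's inequality it is at least $n^{0.38}$, except with probability $n^{-0.06}$. Lemma~\ref{separate} with $\sigma=2/5$ now gives $\Pr(E_i\cap E_{i+1})\le2n^{-0.06}$.

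Since the copies are ordered, the indices $i$ for which $E_i$ holds form an interval. Hence
\[
\sum_{i=0}^J\mathbf 1_{E_i}\le1+\sum_{i=0}^{J-1}\mathbf 1_{E_i\cap E_{i+1}} .
\]
Take expectations and use $\Pr(E_i)\ge\Pr(E_0)-n^{-0.05}$. This gives $\Pr(E_0)\le1/J+2n^{-0.06}+n^{-0.05}\le2n^{-0.04}$.
\end{proof}

\subsection{Proof of Lemma~\ref{separate}}

Divide the $t$ rounds into epochs and a final, possibly shorter, piece. There are at most $t/L+1\le n^{0.02}$ pieces. Consider a piece of length $t'$ which starts with $\av D\ge n^{-0.62}$. Condition on the state at its start, and define $m^\pm_i$ and $\psi_i$ relative to that state.

Suppose that $|m_i^+|$ or $|m_i^-|$ exceeds $5\sigma/4$ for some $i\le t'$. By Lemma~\ref{variance}, the corresponding process has $|M|\le\sigma$ at that time with probability at most $64n^{-0.8}/\sigma^2\le n^{-0.08}$.

Otherwise $\psi_i\ge1-5\sigma^2$ throughout the piece. Apply Corollary~\ref{epoch}, noting that $n^{-0.04}\le\eta\ell$. With probability at least $1-n^{-0.08}$, the piece multiplies $\av D$ by at least
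\[
\exp\big(\tfrac12(1-5\sigma^2)\beta rt'-C\eta\ell\big).
\]
For a full epoch this factor is at least $1$, since $1-5\sigma^2\ge1/5$. So the next piece also starts with $\av D\ge n^{-0.62}$.

The sum of the error terms is at most $C\eta\ell(t/L+1)\le21C\eta\log n$. Take $C_0=21C$. Outside an event of probability $n^{0.02}\cdot n^{-0.08}$, if both processes stayed in $[-\sigma,\sigma]$ then we would have $\av{D_t}>1$, which is impossible. \qed

\section{Phase II of analysis: $M\ge K_0\eta$ and $B>\sqrt n$}

\subsection{The main lemma and its application}

By symmetry we take $+1$ to be the majority. Write $m_t=\E M_t$, and let $\omega(m)=(1-m)/m$ for $0<m\le1$.

\begin{lemma}\label{odds}
There is an absolute constant $K_0\ge1$ such that, if the initial configuration is deterministic and $m_0\ge K_0\eta$, then $m_L\ge m_0$ and $\omega(m_L)\le e^{-\ell/8}\omega(m_0)$.
\end{lemma}

\begin{corollary}\label{phaseII}
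If $M_0\ge K_0\eta$, then with probability at least $1-n^{-0.06}$ the number of vertices with opinion $-1$ falls to at most $\sqrt n$ within $O(\log n/(\beta r))$ rounds.
\end{corollary}

\begin{proof}
Pair the process with the constant configuration $+1$, so that $\av{D_t}=(1-M_t)/2$ is the minority fraction. Consider an epoch which starts with $M\ge K_0\eta$ and $\av D>n^{-1/2}$, and condition on its initial state. We have $m_L\ge n^{-0.01}$. So by \eqref{conc}, with probability at least $1-n^{-0.08}$ we have $M_L>0$ and
\[
\omega(M_L)\le\omega(m_L)\,\frac{1+n^{-0.04}}{1-2n^{-0.03}}\le e^{\ell/40}\omega(m_L)\le e^{-\ell/10}\omega(M_0).
\]
In particular $M$ does not decrease over such an epoch. Initially $\omega(M)\le n^{0.01}$, and $\av D\le\omega(M)$ whenever $M>0$. Hence $\lceil6\log n/\ell\rceil\le n^{0.02}$ successful epochs suffice. They take $O(\log n/(\beta r))$ rounds.
\end{proof}

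\subsection{Proof of Lemma~\ref{odds}}

We may assume $m_0<1$. Pair the process with the constant configuration $+1$. Then $\delta_t=(1-m_t)/2$ and $\psi_t=-m_t(1+m_t)$.

We first show that little is lost before time $t_0$. By \eqref{crude} and \eqref{burn},
\[
m_0-m_{t_0}\le2\delta_0\big((e^3/\delta_0)^{2\eta r}-1\big)\le C\eta r .
\]
The last step uses $e^x-1\le xe^x$, $2\eta r\le1/2$, and the boundedness of $\delta^{1/2}(3+\log(1/\delta))$ on $(0,1]$. Thus $m_{t_0}\ge m_0(1-Cr/K_0)$. For large $K_0$ this gives $m_{t_0}\ge K_0\eta/2$ and $m_{t_0}\ge m_0e^{-\ell/40}$. Also $\delta_{t_0}\le\delta_0e^{404\eta\ell}\le\delta_0e^{\ell/40}$. Therefore
\[
\omega(m_{t_0})\le e^{\ell/20}\omega(m_0).
\]

Now let $t_0\le t<L$ and suppose that $m_t\ge K_0\eta/2$. For large $K_0$, Lemma~\ref{drift} gives
\[
1-m_{t+1}\le(1-m_t)\big(1-\tfrac14\beta rm_t\big),\qquad\text{that is,}\qquad
m_{t+1}\ge m_t\big(1+\tfrac14\beta r(1-m_t)\big).
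\]
So $m_t$ increases, and the supposition persists. Since $(1-b)/(1+a)\le1/(1+a+b)$ for $a,b\ge0$, we get $\omega(m_{t+1})\le\omega(m_t)/(1+\beta r/4)$. There are at least $0.9L$ such rounds, and together they contribute a factor at most $e^{-\ell/5}$. Hence $\omega(m_L)\le e^{-\ell/8}\omega(m_0)$, which also implies $m_L\ge m_0$. \qed

\section{Phase III of analysis: $B\le\sqrt n$}\label{sec:III}

\begin{lemma}\label{phaseIII}
If at most $\sqrt n$ vertices hold opinion $-1$, then with probability at least $1-2n^{-1/4}$ opinion $+1$ wins within $O(\log n/(\beta r))$ rounds.
\end{lemma}

\begin{proof}
Let $Z_k$ be the fraction of vertices with opinion $-1$ after $k$ epochs. If $Z_k\le n^{-1/4}$, then Lemma~\ref{odds} and the inequality $1-m\le\omega(m)$ give
\[
\E[Z_{k+1}\mid x_{kL}]\le e^{-\ell/8}\frac{Z_k}{1-2Z_k}\le e^{-\ell/10}Z_k .
\]
So $e^{k\ell/10}Z_k$, stopped when $Z_k$ first exceeds $n^{-1/4}$, is a nonnegative supermartingale. As $Z_0\le n^{-1/2}$, it is ever stopped with probability at most $n^{-1/4}$. A nonzero $Z_k$ is at least $1/n$. For $k=\lceil10\log n/\ell\rceil$, the probability that the process has not been stopped and $Z_k>0$ is therefore at most $n\cdot n^{-1/2}e^{-k\ell/10}\le n^{-1/2}$.
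\end{proof}

\section{Putting the phases together}

\paragraph{Proof of Theorem~\ref{main} and Corollary~\ref{expanders}.}
Choose $\eta_0$ so that, in addition, $K_0\eta_0\le2/5$. By Corollary~\ref{check}, assumption \eqref{A} holds. For (a), apply Corollary~\ref{phaseI}, Corollary~\ref{phaseII} and Lemma~\ref{phaseIII} in turn. The total failure probability is at most
\[
2n^{-0.04}+n^{-0.06}+2n^{-1/4}\le n^{-1/30}.
\]
For (b), choose $K$ so that the hypothesis implies $\nu_0\ge K_0\eta$, and omit Phase I. The bounds on $r$ and $\eta$ in Corollary~\ref{check} give the stated times and imbalances. Corollary~\ref{expanders} is the case of fixed $\beta$ and large $n$. \qed

\paragraph{Proof of Corollary~\ref{all}.}
If $c\gamma^{27}\ge n^{-1/100}$, take $\beta=c\gamma^{27}$. Otherwise $n=\gamma^{-O(1)}$, and we take $\beta=0$. Let $N_t$ be the number of vertices with opinion $+1$, which is now a martingale, and put $Z_t=N_t(n-N_t)$. With $f_v$ as in Corollary~\ref{phaseI}, inequality \eqref{cut} shows that the conditional variance of $N_{t+1}$ is at least $\frac29\sum_vf_v\ge4\gamma Z_t/(9n)$. Hence $\E Z_{t+1}\le(1-4\gamma/(9n))\,\E Z_t$. So voting completes in $\lceil5n\log n/\gamma\rceil$ rounds with probability at least $1-1/n$. \qed

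\paragraph{Proof of Corollary~\ref{median}.}
For each threshold, the signs which record whether a value lies above that threshold evolve by $(1+\beta)$-sample voting. Theorem~\ref{main}(a) holds from every configuration, so running $60$ times as long reduces its failure probability to $n^{-2}$. At most $n$ thresholds matter. When all of them have completed, only one value is left. \qed

\paragraph{Proof of Theorem~\ref{random}.}
By monotonicity we may take $\nu=n^{-1/2+\epsilon}$. By Corollary~\ref{check} we have $r=\Omega(1)$, and we can make $\eta$ as small as we wish in terms of $\epsilon$ by choosing $\beta$ small. Also $\eta\ge\beta$. Put
\[
\sigma=\sqrt\eta,\qquad t_*=\Big\lceil\frac{(1-\epsilon)\log n}{\beta r}\Big\rceil=O(\log n).
\]
Let $x^+$ be the given process, with $A=+1$. Couple it above a process $x^-$ which starts from independent unbiased opinions.

We first show that $x^-$ stays close to a tie. Apply \eqref{growth} in successive epochs, using $\psi\le1$. For any ordered pair and any $t\le t_*$, this gives $\delta_t\le\Lambda\delta_0$, where
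\[
\Lambda=n^{O(\eta)}e^{\beta rt_*/2}=O\big(n^{(1-\epsilon)/2+O(\eta)}\big).
\]
Hence, for $i\le t\le t_*$, changing one opinion at time $i$ changes $\E[M^-_t\mid x^-_i]$ by at most $2\Lambda/n$. The opinions at time $i$ are independent given the past, and the same holds at time $0$. Decompose $M_t^-$ into martingale increments, one for each time, and apply the Efron--Stein inequality to each. We obtain
\[
\Var M^-_t\le(t+1)\Lambda^2/n=O(n^{-\epsilon/2}\log n).
\]
By symmetry $\E M_t^-=0$. By Chebyshev's inequality and a union bound, with high probability $|M_t^-|\le\sigma$ for all $t\le t_*$.

With high probability the two initial configurations differ on a fraction $\delta_0\ge\nu/4$ of the vertices. In that case
\[
\log\delta_0+\tfrac12(1-5\sigma^2)\beta rt_*\ge\tfrac12(\epsilon-5\eta)\log n-\log4>C_0\eta\log n .
\]
By Lemma~\ref{separate}, with high probability $M^+$ leaves $[-\sigma,\sigma]$ by time $t_*$. Since $M^+\ge M^-$, it leaves upwards. As $\sigma\ge K_0\eta$, Corollary~\ref{phaseII} and Lemma~\ref{phaseIII} finish the proof. \qed

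\paragraph{Proof of Theorem~\ref{lower}.}
For (a), pair the process with each of the two constant configurations. In both pairs $\delta_0\ge1/4$. By \eqref{conc}, with probability at least $1-2n^{-0.08}$ both opinions are still present after $L$ rounds.

For (b), the degree is $d=n/2-1+k$. The vector equal to $+1$ on one clique and $-1$ on the other has eigenvalue $1-2k/d$. On the vectors which sum to zero on each clique, all eigenvalues are at most $(k-1)/d\le1-2k/d$. So $\gamma=2k/d$, and $\gamma\le\beta/28\le1/28$.

Call an opinion \emph{foreign} to a clique if it is not that clique's initial opinion. Suppose that at most $1/8$ of a clique holds the foreign opinion. A sample taken from a vertex of this clique is then foreign with probability at most $1/8+\gamma/2\le1/7$. After one round, the expected foreign fraction is at most
\[
(1-\beta)\Big(\frac18+\frac\gamma3\Big)+\beta\Big(2\cdot\frac18\cdot\frac17+\frac1{49}\Big)\le\frac18-\frac\beta{20}.
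\]
By Hoeffding's inequality, the fraction exceeds $1/8$ with probability at most $e^{-\beta^2n/400}$. A union bound over the two cliques and $\lfloor e^{\beta^2n/800}\rfloor$ rounds completes the proof. \qed

\end{document}
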